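# Simultaneous Multicast with Almost Logarithmic Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider many packets that must be sent at once through a store-and-forward network, each along its own multicast tree. Let $C$ be the largest number of trees using one link, and $D$ the largest depth of a tree. When all trees are paths, Leighton, Maggs and Rao showed that $O(C+D)$ steps suffice. For general trees in an $n$-vertex network, Haeupler, Hershkowitz and Wajc obtained $O(C+D+\log^2 n)$ steps and showed that the additive term cannot be $o(\log n)$.

We show that the lower bound has the correct exponent. If every tree has at most $k\le n$ leaves, then $O(C+D+\log k\,(\log\log k)^2)$ steps suffice, whatever the size of the network. The analysis fixes an order of events and compares the branching traffic with a single line of queues, as is done for exclusion processes. The order comes from random clocks that run at bounded average speed but are hard to predict. The same clocks give a local routing rule that improves on the bound of Ostrovsky and Rabani when congestion and dilation are logarithmic.

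## I. Introduction

In store-and-forward routing, packets follow prescribed routes and each link carries one packet per step. No schedule is shorter than the *congestion* $C$, the largest number of routes through a link, or the *dilation* $D$, the largest depth of a route. A classical theorem says that when the routes are paths, some schedule has length $O(C+D)$ [11].

Broadcast and aggregation call for routes that are trees, with a packet copied wherever its tree branches. This is the *simultaneous multicast* problem. Here $O(C+D)$ steps do not always suffice. In an $n$-vertex network, the additive overhead cannot be $o(\log n)$, and it is at most $O(\log^2 n)$ [6]. Our goal is to decide which of these exponents is correct. Three complications stand in the way.

**Branching.** A tree of logarithmic depth can have polynomially many leaves. A coincidence that is very unlikely on one branch may still occur on another.

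**Traffic.** A delayed packet delays others. One can contain this by cutting trees into paths and running the paths in synchronized frames. However, a branch may meet $\log n$ paths, and a frame needs about $\log n$ steps. This is the source of the $\log^2 n$ term.

**Repeated encounters.** Routes need not be shortest routes, so a few packets can separate and meet again many times. A long delay therefore need not involve many independent random choices.

**Comparison with a single line.** Our argument resembles the analysis of robot dispersion by Amir and Bruckstein [3]. They fix the order of all random events, and show that mutually blocking agents moving down a tree are no slower than agents moving along one line. Probability enters only when the line is analysed, through the totally asymmetric simple exclusion process (TASEP).

Our proof has two similar steps. With many overlapping trees we need a family of lines, which we call *traces*. For every order of events, a slow execution produces a heavily loaded trace.

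**Unpredictable clocks.** A packet may leave a trace and return to it, so the estimates for TASEP do not apply. In return, we are free to design the order of events. We give each packet a virtual clock with heavy-tailed ticks of bounded mean. Over $h$ ticks, a packet that meets a given trace returns to it only $O(\log^2 h)$ times in expectation. We can take $h$ to be at most logarithmic in the number of leaves, so the loss is doubly logarithmic.

**Results.** Every instance whose trees have at most $k$ leaves has a schedule of length
$$O\big(C+D+\log k\,(\log\log k)^2\big)$$
(Theorem III.1). The optimal additive overhead in $n$-vertex networks is therefore $(\log n)^{1+o(1)}$. We do not determine whether the remaining factor $(\log\log n)^2$ can be removed.

We also give a local rule, which uses no control messages and no advance knowledge of other routes. If the routes have total size $N$, it finishes with high probability within
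$$O\big(C+D(\log\log N)^3+\log N\,(\log\log N)^2\big)$$
steps (Theorem III.10). To our knowledge, this is new even for paths.

### A. Related work

The closest work is that of Haeupler, Hershkowitz and Wajc [6], who proved both earlier bounds on the overhead. Their schedule combines a heavy-path decomposition [16] with random delays. We use a version of it as a subroutine for trees with few leaves (Lemma III.9). For general communication patterns, Ghaffari [5] showed that a factor of almost $\log n$ on the dilation is unavoidable.

Local rules for paths were studied in [11], by Rabani and Tardos [15], and by Ostrovsky and Rabani [14]. The last of these achieves $O(C+D+\log^{1+\varepsilon}N)$ for every fixed $\varepsilon>0$. When $C,D=O(\log N)$, our rule replaces the factor $\log^\varepsilon N$ by $(\log\log N)^3$. For large $D$, their bound remains better. Table I summarizes the comparison.

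| Reference | Routes | Control | Makespan, up to a constant |
|---|---|---|---|
| [11] | Paths | Central | $C+D$ |
| [6] | Trees | Central | $C+D+\log^2 n$ |
| This work | Trees | Central | $C+D+\log k\,(\log\log k)^2$ |
| [12] | Shortest paths | Local | $C+D+\log N$ |
| [14] | Paths | Local | $C+D+\log^{1+\varepsilon}N$ |
| This work | Trees | Local | $C+D(\log\log N)^3+\log N\,(\log\log N)^2$ |

*Table I. Bounds for routing along prescribed routes.*

Several ingredients have earlier sources. Traces are a form of the delay sequences of Aleliunas [1] and Upfal [17], and correspond to last-passage paths in TASEP [9]. Priorities that grow along a route come from the growing-rank protocol of Meyer auf der Heide and Vöcking [12], where the increments are deterministic.

Processes of bounded speed that are hard to predict were introduced for percolation by Benjamini, Pemantle and Peres [4], and sharpened by Häggström and Mossel [7]. Our clocks are a simple renewal version of that idea. Passing from a bound on returns to an exponential moment is the argument of Khas'minskii [10].

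## II. Model and System

An *instance* is a finite set of packets. Each packet $p$ has a rooted tree $T_p$, whose edges we call *hops*. Every hop uses a *link*, and no two hops of the same tree use the same link. The *parent* of a hop is the preceding hop on the way from the root, if there is one. Subtrees of a network are the main example, but we treat links simply as labels.

A *schedule* assigns a positive integer step to every hop. Each hop must come later than its parent, and hops using the same link must receive different steps. The *makespan* is the largest step used.

Throughout, each link is used by at most $C$ trees, and each tree has depth at most $D$ and at most $k$ leaves. The total number of hops is at most $N$. We take $k,N\ge16$, and $\log$ has base $2$.

We use three published results.

**Path routing** [11]. If every tree is a path starting at its root, there is a schedule of makespan $O(C+D)$. This applies to our labelled instances: draw the links as disjoint directed edges, and join consecutive links of each packet by a private edge.

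**Local lemma** [2]. Consider finitely many events, each determined by some members of a family of independent random variables. Suppose each has probability at most $\rho$ and shares variables with at most $d$ of the events, itself included. If $e\rho d\le1$, then with positive probability none occurs.

**Chernoff bound** [13]. A sum of independent indicators with mean at most $\mu$ is at least $6\mu$ with probability at most $2^{-6\mu}$.

## III. Scheduling by Unpredictable Clocks

We first schedule groups of hops into rounds, and later expand the rounds into steps.

Suppose the hops of each tree are partitioned into *jobs*. A job has one top hop, and contains the parent of each of its other hops. The *parent* of a job is the job containing the parent of its top hop. A job with no parent has *level* $1$, and any other job has level one greater than its parent. Let $h\ge2$ be an integer bounding the levels.

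Put $J=\lceil\log h\rceil$. Let $Y$ take the value $2^j$ with probability $2^{-j}/J$ for $1\le j\le J$, and the value $1$ otherwise. Thus $\mathbb EY\le2$. A *tick* is a random variable $\xi=1+YV$, where $V$ is uniform on $[0,1]$ and independent of $Y$.

A *free clock* is a sequence $\sigma(1),\dots,\sigma(h)$ in which $\sigma(1)$ is uniform on $[0,h]$ and the increments are ticks, all independent. It is *punctual* if $\sigma(h)\le4h$. By Markov's inequality, the terms $YV$ sum to at most $2h$ with probability at least $1/2$. A free clock is therefore punctual with probability at least $1/2$.

> **Algorithm 1: Assigning jobs to rounds of capacity $B$.**
>
> 1. Give each packet $p$ an independent clock $\sigma_p$, distributed as a free clock conditioned to be punctual.
> 2. Give each level-$i$ job $x$ of $p$ the virtual time $\tau(x)=\sigma_p(i)$.
> 3. Go through the jobs in order of virtual time. Put each in the earliest round, later than that of its parent, in which each of its links is so far used by fewer than $B$ jobs.

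Virtual times serve only as priorities, and no job waits for its clock. With a suitable partition into jobs, the algorithm yields our main result.

**Theorem III.1.** *Every instance has a schedule of makespan $O(C+D+\log k\,(\log\log k)^2)$. In particular, simultaneous multicasts in an $n$-vertex network can be completed in $O(C+D+\log n\,(\log\log n)^2)$ steps.*

### A. Analysis

We bound the number of rounds first, and then the number of steps in a round. Four auxiliary lemmas are proved in the Appendix. Put
$$S=8h,\qquad G=50J^2.$$

#### 1) Event orders

We call a realization of all the clocks an *event order*. With probability $1$ the numbers $\sigma_p(i)$ are distinct, and we consider only such event orders. Two jobs that share a link belong to different packets, so they have different virtual times.

**Definition III.2.** An assignment of jobs to rounds is *greedy* if every job $x$ in a round $r\ge2$ satisfies at least one of the following:

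(a) The parent of $x$ is in round $r-1$.

(b) Some link of $x$ is used by $B$ jobs of round $r-1$, all with virtual time smaller than $\tau(x)$.

The output of Algorithm 1 is greedy. Indeed, if (a) fails, then $x$ was refused a place in round $r-1$ because of jobs processed before it.

#### 2) The network versus a single trace

A trace visits one queue at a time while moving backwards in virtual time. It is a deterministic object, defined without reference to the clocks.

**Definition III.3.** A *trace* consists of jobs $x_0,\dots,x_S$, multiples $t_0\ge\dots\ge t_S$ of $1/S$ in $[0,4h]$, and a type for each index $a\in\{1,\dots,S\}$. The index is one of the following:

- a *move*, in which case $x_a$ is the parent of $x_{a-1}$;
- a *block*, in which case the trace specifies a link $e_a$ used by both $x_{a-1}$ and $x_a$.

The *window* of a block $a$ is $I_a=[t_a,\;t_{a-1}+1/S]$.

Given an event order, a pair $(p,i)$ is a *hit* if, for some block $a$, a level-$i$ job of $p$ uses $e_a$ and $\sigma_p(i)\in I_a$. The trace is *heavy* if it has at least $BS/2$ hits.

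**Lemma III.4.** *For any event order, if a greedy assignment uses a round later than $S$, then some trace is heavy.*

*Proof.* Let $x_0$ be a job in a round later than $S$. Given $x_{a-1}$, we choose $x_a$ in the preceding round. In case (a) of Definition III.2, take the parent and call $a$ a move. Otherwise call $a$ a block, let $e_a$ be the link given by (b), and let $x_a$ have the least virtual time among the $B$ jobs there. Put $t_a=\lfloor S\tau(x_a)\rfloor/S$.

The virtual times $\tau(x_a)$ decrease and lie in $[0,4h]$. A move decreases them by at least $1$. Hence there are at most $4h=S/2$ moves, and at least $S/2$ blocks.

The $B$ jobs of a block $a$ belong to different packets. Their virtual times lie in
$$[\tau(x_a),\tau(x_{a-1}))\subseteq I_a,$$
so they give $B$ hits. These half-open intervals are disjoint for different blocks, so no pair $(p,i)$ is counted twice. ∎

#### 3) A trace versus independent clocks

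We now fix a trace and sample the event order. The next lemma says that a clock is unlikely to be near a specified time, however the number of ticks is chosen.

**Lemma III.5.** *For $1\le j\le h$, the sum of $j$ independent ticks has a density bounded at every $t>0$ by*
$$u(t)=\min\{1,\;20J/t\}.$$

The important feature of $u$ is that its integral up to $4h$ is only $O(J^2)$.

**Lemma III.6.** *A fixed trace is heavy with probability at most*
$$\exp\Big(\frac{10C-BS/6}{G}\Big).$$
*This event is determined by the clocks of the at most $CS$ packets that use the links $e_a$.*

*Proof.* The second statement follows from the definition of a hit. For the first, fix a packet $p$. Let $W_i$ be the union of the windows $I_a$ for which a level-$i$ job of $p$ uses $e_a$. Write $|W_i|$ for its length, and put
$$H_p=\sum_i\mathbf 1\{\sigma_p(i)\in W_i\},\qquad w_p=\sum_i|W_i|.$$
Since $p$ uses each link at most once, each window contributes to at most one $W_i$.

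Suppose for now that $\sigma_p$ is a free clock. By Lemma III.5, for every $i$ and every $t\ge0$,
$$\sum_{i'>i}\mathbb P\big(\sigma_p(i')\in W_{i'}\mid\sigma_p(i)=t\big)\le\sum_{\text{blocks }a}\ \int_{I_a\cap(t,\infty)}u(s-t)\,ds. \tag{1}$$
Split each window into $[t_a,t_{a-1}]$ and an interval of length $1/S$. The first parts have disjoint interiors and lie in $[0,4h]$. The second parts have total length at most $1$, and $u\le1$. The right side of (1) is therefore at most
$$\int_0^{4h}u(s)\,ds+1\le2+20J\ln(4h)\le G. \tag{2}$$

Because $\sigma_p(1)$ is uniform and independent of the ticks, $\sum_i\mathbb P(\sigma_p(i)\in W_i)\le w_p/h$. Now use the Markov property, (1) and (2), summing over the last index first. For $r\ge1$ this gives
$$\mathbb E\binom{H_p}{r}=\sum_{i_1<\dots<i_r}\mathbb P\big(\sigma_p(i_j)\in W_{i_j}\text{ for all }j\big)\le\frac{w_p}{h}\,G^{r-1}.$$
With $z=1/(2G)$, the binomial theorem yields
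$$\mathbb E\big[(1+z)^{H_p}-1\big]\le\frac{w_p}{h}\sum_{r\ge1}z^rG^{r-1}=\frac{w_p}{hG}.$$
The variable in brackets is nonnegative. Conditioning the clock to be punctual therefore at most doubles this bound.

Each link is used by at most $C$ packets, so $\sum_pw_p\le C(4h+1)\le5Ch$. The number of hits is $H=\sum_pH_p$, and the punctual clocks are independent. Hence
$$\mathbb E(1+z)^H\le\prod_p\Big(1+\frac{2w_p}{hG}\Big)\le e^{10C/G}.$$
Since $\ln(1+z)\ge1/(3G)$, Markov's inequality applied to the event $H\ge BS/2$ finishes the proof. ∎

#### 4) Trees versus jobs

It remains to choose the jobs. They must form few levels, and each must be simple enough for a round to be executed quickly. We also bound the degrees, so that the local lemma applies.

**Lemma III.7.** *By inserting hops that use new private links, any instance can be turned into one in which every tree vertex has at most two children and the depth is at most $2D+\log k$. The bounds $C$ and $k$ are unchanged. A schedule for the new instance restricts to a schedule for the original one.*

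**Lemma III.8.** *Let $b\ge2$ and $F\ge1$ be integers. A tree of depth at most $D$ with at most $k$ leaves can be partitioned into jobs with at most $\lceil D/F\rceil+\log_bk$ levels. Each job, viewed as a rooted tree, has depth at most $F$ and fewer than $b$ leaves.*

**Lemma III.9.** *Let $m,B$ be positive integers with $B\ge m(m+\log B)$. An instance with congestion and dilation at most $B$, and at most $2^m$ leaves per tree, has a schedule of makespan $O(B)$.*

*Proof of Theorem III.1.* Define
$$L=\lceil\log k\rceil,\qquad m=\lceil\log L\rceil,\qquad g=\lceil L/m\rceil,\qquad X=C+D+Lm^2.$$
We seek makespan $O(X)$. The function $x/\log x$ increases for $x\ge3$, and $\log(Lm^2)\le3m$. Thus $X/\log X\ge Lm/3$. Since $g\le2L/m$ and $X\ge4L$, we obtain
$$gm^2\log X\le6X,\qquad m\le\log X,\qquad L\le g\log X. \tag{3}$$

Let $K$ be a large absolute constant, taken to be an integer, and put
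$$B=\lceil KX/g\rceil,\qquad b=2^m,\qquad h=2g.$$
Apply Lemma III.7, after which the depth is at most $2X$. Then apply Lemma III.8 with $F=B$. The number of levels is at most $\lceil2X/B\rceil+L/m\le h$. Each job has at most $bB$ hops, and hence at most $2bB$ child jobs.

*The probability of a heavy trace.* We have $BS\ge16KX$ and $G\le200m^2$. For $K\ge6$, Lemma III.6 and (3) bound this probability by
$$\exp\Big(-\frac{KX}{200m^2}\Big)\le\exp\Big(-\frac{Kg\log X}{1200}\Big). \tag{4}$$

*Dependence between traces.* A sequence of jobs and index types can be extended by one index, in either direction, in at most $\Delta=1+2bB+bBC$ ways. The number of traces having a given job in a given position is thus at most
$$Q=\Delta^S(4hS+1)^{S+1}.$$
If a trace depends on the clock of $p$, then one of $x_1,\dots,x_S$ uses a link of $T_p$. The tree $T_p$ has at most $2kX$ hops, so at most $2kXC$ jobs use its links. Consequently, each trace shares clocks with at most
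$$d=CS\cdot2kXC\cdot S\cdot Q$$
traces. All of $C,S,h,\Delta$ are bounded by a fixed power of $KX$, and $S=16g$. By (3),
$$\ln d=O\big(L+g\log(KX)\big)=O(g\log K\log X), \tag{5}$$
with implied constants independent of $K$.

For large $K$, (4) and (5) satisfy the hypothesis of the local lemma. Hence some event order has no heavy trace. By Lemma III.4, Algorithm 1 uses at most $S$ rounds under this event order.

*Executing the rounds.* Regard the jobs of one round as separate packets. They form an instance with congestion and dilation at most $B$, and at most $2^m$ leaves per tree. For large $K$, (3) gives
$$B\ge\frac K6\,m^2\log X\ge m(2+\log K)\log X\ge m(m+\log B).$$
By Lemma III.9, the round can be executed in $O(B)$ steps. Every job is in a later round than its parent, so executing the rounds consecutively gives a valid schedule. Its makespan is $O(SB)=O(X)$. ∎

### B. Local control, aggregation and asynchronous links

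The result extends in three directions.

**Local control.** Suppose the nodes share a step counter and know the bounds $C,D,N$, but learn of a packet only when it reaches them. A packet carries its tree and its random choices. We take links to be directed; the two directions of an undirected link can use alternate steps.

**Theorem III.10.** *There is a local rule that, with probability at least $1-1/N$, completes all multicasts within*
$$O\big(C+D(\log\log N)^3+\log N\,(\log\log N)^2\big)$$
*steps.*

*Proof.* For a large constant $K$, now put
$$L=\lceil\log N\rceil,\quad m=\lceil\log L\rceil,\quad h=\lceil L/m\rceil,\quad c=Lm^2,\quad B=Km^3.$$
Each source draws $\delta_p$ uniformly from $\{1,\dots,\lceil C/c\rceil\}$. A hop at depth $i$ belongs to *phase* $\delta_p+\lceil i/h\rceil-1$.

Fix a hop and its phase. The number of other hops with the same link and phase is a sum of independent indicators, with mean at most $c$. So, except with probability $N2^{-6c}$, every phase has congestion at most $6c$. Fix delays for which this holds.

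Within a phase, treat each connected part of a tree as a separate packet, and each hop as a job. The root of each part draws an independent punctual clock, which travels with the packet. The phase has $S=8h$ rounds of $B$ steps. At the start of a round, each link selects the $B$ waiting packets of least virtual time, or all of them if fewer are waiting. It transmits them during that round.

If this rule is continued until all jobs of the phase are served, it gives a greedy assignment. By Lemma III.4, the phase finishes in time unless one of its traces is heavy.

Here $BS\ge8Kc$ and $G\le50m^2$. For $K\ge180$, Lemma III.6, with congestion $6c$, shows that each trace is heavy with probability at most $e^{-KL/50}$. Counting from $x_0$, the number of traces in all phases is at most
$$N(1+6c)^S(4hS+1)^{S+1}=2^{O(L)},$$
independently of $K$. For large $K$, the total failure probability is at most $1/N$.

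There are at most $\lceil C/c\rceil+\lceil D/h\rceil$ phases, each lasting $BS=O(Lm^2)$ steps. The makespan is $O(C+Dm^3+Lm^2)$. ∎

**Aggregation.** Suppose data flow from the leaves to the root, and each vertex combines the messages of its children into one. Reversing time turns a multicast schedule into a schedule for this problem. Theorem III.1 therefore holds for simultaneous aggregation as well.

**Asynchronous links.** Suppose each transmission takes an independent exponential time of mean $1$, as activations do in [3]. Take a schedule of makespan $T$, and let each link serve its hops in the scheduled order, as early as possible. A hop waits only for its parent and for the previous hop on its link.

The completion time is then the maximum of at most $N2^T$ sums, each of at most $T$ independent exponential variables. Such a variable $Z$ has $\mathbb Ee^{Z/2}=2$. Each sum therefore exceeds $4T+4\ln N$ with probability at most $2^Te^{-2T}N^{-2}$. All packets arrive by time $4T+4\ln N$ with probability at least $1-1/N$.

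## IV. Evaluation of the Bound

To see how close Theorem III.1 is to the truth, we recall the lower bound of [6] in a simple form.

Let $C$ be even. The instance $\mathcal I_1$ has $C$ packets on one link, which we call *final*. To build $\mathcal I_{j+1}$, take two disjoint copies of $\mathcal I_j$. Consider every way of choosing one final link in each copy, together with half of the packets on each chosen link. For every such choice, send copies of these $C$ packets through two new connecting links to one new link. These last links are the final links of $\mathcal I_{j+1}$.

The instance $\mathcal I_j$ has congestion $C$ and dilation $2j-1$. Its number $a_j$ of final links satisfies $a_{j+1}\le(2^Ca_j)^2$. It therefore has $n=2^{O(2^jC)}$ vertices.

In every schedule, some final link of $\mathcal I_j$ is unused during the first $(j-1)C/2$ steps. This follows by induction: take such a link in each copy, and choose the last $C/2$ packets to cross each of them. The makespan is thus at least $jC/2$.

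Given a positive integer $\alpha$, take $j=2\alpha+2$ and let $C$ grow. Every schedule then needs
$$\alpha(C+D)+\Omega_\alpha(\log n)$$
steps. Since the trees have at most $n$ leaves, the additive term in Theorem III.1 cannot be replaced by $o(\log k)$.

## V. Discussion

Branching makes packet scheduling harder, but its cost is almost logarithmic in the number of receivers of a single packet. The cost does not depend on the number of packets or on the size of the network. The proof separates a deterministic comparison with a line of queues from an estimate of how often one packet can return to that line.

Several questions remain. The first is whether $O(C+D+\log k)$ steps always suffice. Our extra factor comes from the return bound (2). Hoffman [8] showed that the closely related processes of [7] are as unpredictable as possible. This suggests, though it does not prove, that removing the factor will require clocks that respond to traffic.

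The second is whether a local rule can match Theorem III.1. Our rule loses a factor $(\log\log N)^3$ on the dilation because it spends a whole round on each hop.

Finally, we have placed no limit on the number of packets stored at a node. For paths, queues of constant size suffice [11]. It would be interesting to know how much storage is needed for trees.

## VI. Supplementary Appendix

Below, $\ell(v)$ denotes the number of leaves in the subtree rooted at $v$.

### A. Proof of Lemma III.5

Write the ticks as $1+Y_iV_i$ for $1\le i\le j$, and condition on the $Y_i$. The sum contains an independent uniform term on an interval of length $\max_iY_i$. Its conditional density is therefore at most $1/\max_iY_i\le1$. The sum is also at most $2\sum_iY_i$. Hence its density satisfies $f_j\le1$ and
$$f_j(t)\le\mathbb E\left[\frac{\mathbf 1\{2\sum_iY_i\ge t\}}{\max_iY_i}\right]\le\frac2t\,\mathbb E\left[\frac{\sum_iY_i}{\max_iY_i}\right].$$
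It suffices to bound the last expectation by $10J$. For $j=1$ it equals $1$.

For $j\ge2$, put $M=\max(Y_2,\dots,Y_j)$ and $a=(j-1)/J$. For $1\le r\le J$,
$$\mathbb P(M<2^r)\le(1-2^{-r}/J)^{j-1}\le e^{-a2^{-r}}.$$
Since $M$ is a power of two between $1$ and $2^J$,
$$\frac1M=2^{-J}+\sum_{r=1}^J2^{-r}\,\mathbf 1\{M<2^r\}.$$
It follows that
$$\mathbb E\frac1M\le2^{-J}+\sum_{r=1}^J2\int_{2^{-r-1}}^{2^{-r}}e^{-ax}\,dx\le2^{-J}+\frac2a.$$
By symmetry, the independence of $Y_1$ and $M$, and $j\le2^J$,
$$\mathbb E\left[\frac{\sum_iY_i}{\max_iY_i}\right]\le j\,\mathbb EY_1\,\mathbb E\frac1M\le2j\Big(2^{-J}+\frac{2J}{j-1}\Big)\le2+8J\le10J.\qquad∎$$

### B. Proof of Lemma III.7

Let a vertex $v$ have children $v_1,\dots,v_r$, and put $n_i=\lceil\log(\ell(v)/\ell(v_i))\rceil$. Then $\sum_i2^{-n_i}\le1$. By Kraft's construction of prefix codes, there is a rooted tree with at most two children per vertex whose leaves have depths $n_1,\dots,n_r$. For $r=1$ it is a single vertex.

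Replace $v$ by this tree, giving its edges new private links. Attach the original hop towards $v_i$ at its $i$-th leaf. Do this at every vertex that has children.

The number of leaves is unchanged, and the congestion is still at most $C$. The original hop from $v$ to $v_i$ now accounts for at most $2+\log(\ell(v)/\ell(v_i))$ hops. Along a branch the logarithms telescope, so the depth is at most $2D+\log k$. Ancestor relations among the original hops are preserved, which proves the statement about schedules. ∎

### C. Proof of Lemma III.8

Give the hop entering $v$ the type
$$\big(\lceil\operatorname{depth}(v)/F\rceil,\ \lfloor\log_b\ell(v)\rfloor\big).$$
Put a hop in the same job as its parent exactly when their types agree. The first coordinate ensures that each job has depth at most $F$.

Consider a job whose second coordinate is $r$. Fewer than $b^{r+1}$ leaves of the whole tree lie below its top hop. Each leaf of the job has at least $b^r$ of them in its own subtree, and these subtrees are disjoint. Hence the job has fewer than $b$ leaves.

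Along a branch, the first coordinate never decreases and the second never increases. The type therefore changes at most $\lceil D/F\rceil-1+\log_bk$ times, which gives the bound on the levels. ∎

### D. Proof of Lemma III.9

We follow the random-delay approach of [6], using the local lemma to remove the dependence on the size of the network.

Put $q=\lceil B/m\rceil$, so that $q\ge m+\log B$. Apply Lemma III.8 with $b=2$ and $F=q$. The resulting jobs are paths of length at most $q$, and they form at most $2m$ levels.

Give each packet an independent delay $\delta$, uniform on $\{1,\dots,m\}$, and put its level-$i$ paths in frame $\delta+i$. There are at most $3m$ frames. The number of paths using a given link in a given frame is a sum of independent indicators, with mean at most $B/m\le q$.

Call a link *bad* if this number reaches $6q$ in some frame. By the Chernoff bound, a link is bad with probability at most
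$$3m\,2^{-6q}\le3m\,(2^mB)^{-6}.$$
This event depends on at most $B$ packets, each using at most $2^mB$ links. Since
$$e\cdot3m\,(2^mB)^{-6}\cdot2^mB^2\le1,$$
the local lemma provides delays for which no link is bad.

Each frame is then an instance of paths with congestion at most $6q$ and dilation at most $q$. By the path routing theorem, it can be executed in $O(q)$ steps. Executing the frames in order takes $O(mq)=O(B)$ steps. ∎
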